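\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hb}{h_{\rm bir}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\ret}{{\rm ret}}
\newcommand{\an}{{\rm an}}

\title{Sharp lower bound for the topological entropy of a rational map on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a dominant rational map on a complex projective surface, whose topological degree $d$ is at least its first dynamical degree. We prove that the supremum of the topological entropies of $f$ over all birational models is at least $\frac12\log d$. The new case is the one where the two degrees are equal, and there the entropy can vanish on a given model. The constant $\frac12$ is optimal.
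\end{abstract}

\noindent{\bf AMS classification:} 37B40, 37F10, 37F80, 37P50, 32H50

\noindent{\bf Key-words:} rational map, entropy, dynamical degree, birational model, valuation

\section{Introduction}

Let $X$ be a smooth complex projective surface and $f:X\dashrightarrow X$ a dominant rational map. Denote by $d_1$ its first dynamical degree and by $d_2$ its topological degree. The algebraic entropy $h_a(f):=\log\max(d_1,d_2)$ is a birational invariant. The topological entropy $h(f,X)$ is the exponential growth rate of the number of separated orbits. Dinh and Sibony proved that it never exceeds the algebraic entropy, for maps and for correspondences in any dimension \cite{DS1,DS3}. For holomorphic maps the two numbers agree, by the theorems of Gromov and Yomdin \cite{Gromov,Yomdin}.

For rational maps, the topological entropy depends on the model. Guedj \cite{Guedj1} observed that $(z,w)\mapsto(z+1,w^d)$ has entropy $0$ on $\P^2$ and $\log d$ on $\P^1\times\P^1$. Friedland conjectured that a suitable model always restores the equality \cite[Conjecture 5.1]{Friedland}. So the quantity to compare with $h_a(f)$ is
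$$\hb(f):=\sup_Y h(f,Y),$$
where $Y$ runs over the smooth projective surfaces birational to $X$. Here is our main result.

\begin{theorem}\label{main}
Let $f$ be a dominant rational map on a complex projective surface, with $d_2\geq d_1$. Then
$$\tfrac12\, h_a(f)\leq \hb(f)\leq h_a(f).$$
The first inequality is an equality for $f(z,w)=\big(z+1,\ zw^2/(1+w^4)\big)$.
\end{theorem}

In particular, such a map has positive topological entropy on some model if and only if its algebraic entropy is positive.

The second inequality is that of \cite{DS1,DS3}. When $d_2>d_1$, the equality $h(f,X)=h_a(f)$ is known \cite{Guedj2,DS2}. The content of the theorem is the case $d_1=d_2$, which comprises all the surface maps that are not cohomologically hyperbolic. These maps need not preserve a fibration, or even a foliation \cite{KPR}. We know of no earlier general lower bound for them, not even positivity. The available results on maximal entropy assume a strictly dominant degree or an integrability condition, see \cite{DDG,DTV,DR,LZ}. We do not treat the case $d_1>d_2$, where Guedj's conjecture \cite{Guedj1} predicts equality. The theorem has no analogue for correspondences, as the correspondence $w^2=z^2+1$ of \cite{DS3} shows.

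The proof follows a random backward orbit, and $d$ stands for $d_2$. Apart from a fibered case, a definite proportion of these orbits avoid some algebraic set $\E$ over a long time (Section \ref{exceptional}). Near $\E$ we describe the orbits by valuations. If enough of them move away from $\E$, they return to a compact set where they are separated (Section \ref{entropy}). Otherwise their order of contact with $\E$ is stationary. We then obtain loops of order $n$ whose degrees add up to about $d^n$. Either there are about $d^{n/2}$ loops or one of them has degree about $d^{n/2}$, and both situations produce entropy after blowing up (Section \ref{neutral}).

Several ideas come from elsewhere. Separating preimages goes back to Misiurewicz and Przytycki \cite{MP}, and discarding the few bad inverse branches to Lyubich \cite{Lyubich}, see also \cite{BD}. That degree can be lost to ramification on a Berkovich space was found by Favre and Rivera-Letelier \cite{FRL1,FRL2}, whose examples suggested ours. Skew products acting on the Berkovich line are studied in \cite{NZ}. For limits of complex points as non-archimedean points, see \cite{FG}.

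\section{Valuations and cells}

We assume $d:=d_2\geq2$ and $d_1\leq d$, and we embed $X$ in a projective space. If $d_1=d$, then $d_1^2>d_2$, and $d_1^{-n}\deg f^n$ has a finite limit by \cite{BFJ}. So in all cases
\begin{equation}\label{growth}
\deg f^n\leq c\,d^n .
\end{equation}

A {\it model} is a normal projective surface birational to $X$. For a model $Y$, let $Y_n$ be the model such that $f^n:Y_n\to Y$ is a finite morphism. It is obtained by normalization, and $(Y_n)_m=Y_{n+m}$.

Fix a curve $Z\subset X$ such that $f$ is an unramified covering of degree $d$ over $X\setminus Z$. A {\it backward orbit} of length $n$ is a sequence $(x_0,\ldots,x_n)$ in which, for $j<n$, we have $x_j\notin Z$ and $x_{j+1}$ is one of the $d$ preimages of $x_j$. Choosing the preimages uniformly gives a {\it random backward orbit}, which stops if it meets $Z$.

These notions also apply to points $x\in X(\Omega)$, where $\Omega\supset\C$ is an algebraically closed field with a real valuation trivial on $\C$. Such a point defines a semivaluation $v$. For an algebraic set or an effective divisor $A$, let $v(A)\in[0,\infty]$ be the value of $v$ on its ideal. We say that $v$ is {\it carried} by $A$ if $v(A)=\infty$. The semivaluations form a compact space $X^\an$ \cite{Berkovich}.

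If $v(Z)<\infty$, the preimages of $x$ define $d$ {\it preimages} of $v$. Since there is no defect in residue characteristic $0$, each one is repeated a number of times equal to its ramification index multiplied by its residual degree. Let $P\varphi(v)$ be the mean of a function $\varphi$ on these preimages. If $\varphi$ is continuous, so is $P\varphi$ on $\{v(Z)<\infty\}$, see \cite{Gignac}. We write $(v_n)$ for the random backward orbit of $v$, and we count orbits with these repetitions.

Fix a proper algebraic subset $\E\subset X$ and call $v(\E)$ the {\it depth} of $v$. Suppose $0<v(\E)<\infty$. Start from a log resolution of $\E$ and blow up the successive centers of $v$. There are three possibilities \cite{FJ}:
\begin{enumerate}
\item[i)] $v$ is {\it divisorial}, i.e. a multiple of $\ord_E$ for a curve $E$ in a model;
\item[ii)] $v$ is {\it irrational}, i.e. monomial at a node of the divisor over $\E$, with rationally independent weights;
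\item[iii)] $v$ is a {\it leaf}: infinitely many centers are smooth points of that divisor, and they determine $v$ up to a scalar.
\end{enumerate}
In the first two cases $v$ is {\it quasi-monomial}. A semivaluation of positive finite depth carried by a curve is a leaf.

\begin{lemma}\label{moment}
If $v$ is quasi-monomial and $C$ is a curve, the expectation of $v_n(C)$ is bounded independently of $n$.
\end{lemma}
\proof
Let $C'\geq C$ be the divisor of a homogeneous polynomial $s$ of degree $\delta$. For a generic linear form $l$, all the $d^n$ preimages $w$ of $v$ satisfy $w(C')=w(s/l^\delta)$. Hence $\sum w(C')$ is the value of $v$ on the norm of $s/l^\delta$ under $f^n$. This is at most $v(f^n_*C')$.

Now $v$ is dominated by a multiple of some $\ord_E$. Intersecting with an ample class on a model containing $E$ gives $v(C'')\leq c_v\deg C''$ for every effective divisor $C''$. We conclude by (\ref{growth}).
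\endproof

A {\it cell} is a point $p$ of a model $Y$ with the following properties. The map $Y\dashrightarrow X$ is holomorphic at $p$, and $\E$ pulls back near $p$ to a Cartier divisor. Its support, called the {\it boundary}, is either a smooth curve at a smooth point of $Y$ or the pair of invariant curves of a toric germ. We call $p$ a {\it disc} in the first case and an {\it annulus} in the second. Let $U(p)$ be the set of semivaluations of finite depth centered at $p$. For $Y$ dominating $X$ it is open. The discs met in iii) are called the discs of the leaf $v$.

\begin{lemma}\label{pullback}
There is a finite set $\B$ of integer-valued semivaluations, of positive finite depth, with the following property. Let $p\in Y$ be a cell with $U(p)\cap\B=\varnothing$, and let $p'\in Y_1$ be a point over $p$. Then $f:(Y_1,p')\to(Y,p)$ is unramified outside the boundary, hence toric. Moreover, $Y_1\dashrightarrow X$ is holomorphic at $p'$, and $\E$ pulls back near $p'$ to a Cartier divisor supported over the boundary of $p$.
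\end{lemma}
\proof
Let $\Gamma$ be a smooth model which dominates the blow-up of $\E$ and on which $f:\Gamma\to X$ is holomorphic. Choose a smooth model $W$ dominating $X$ in which the image of every curve of $\Gamma$ is a curve. Every curve of $\Gamma$ appears in $W_1$, so $W_1$ dominates $\Gamma$ by Zariski's main theorem.

Let $B\subset W$ be the union of the exceptional curves of $W\to X$, of the strict transform of $Z$, and of the image under $f:W_1\to W$ of the divisor over $\E$. It contains the branch locus of $W_1\to W$. Let $\B$ consist of the valuations $\ord_F$ for the components $F$ of $B$ lying over $\E$, together with the orders of vanishing along the branches of the other components at their points over $\E$.

Assume $U(p)\cap\B=\varnothing$. No exceptional curve of $W$ has center $p$, so $Y\dashrightarrow W$ is holomorphic at $p$. A curve through $p$ which is sent into $B$ lies over $\E$, since otherwise its branch at $p$ would belong to $\B$. So the preimage of $B$ near $p$ is contained in the boundary. The map $Y_1\dashrightarrow W_1$ is holomorphic at $p'$, and the assertions follow. Recall that the coverings of a toric germ branched along its boundary correspond to sublattices.
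\endproof

We call a cell {\it regular} if $U(p)\cap\B=\varnothing$. Let $m_0$ be the largest depth in $\B$. Let $\F$ be the countable family of curves of $X$ which are iterated images of the valuations $\ord_F$, with $F\subset B$. If $v$ has positive finite depth and is not carried by a curve of $\F$, then its backward orbits never stop and have finite depth.

A {\it pull-back of order $n$} of $p$ is a cell $p'\in Y_n$ over $p$ whose images in $Y,\ldots,Y_{n-1}$ are regular cells. Its {\it degree} $e(p')$ is the local degree of $f^n$ at $p'$. For $v\in U(p)$ as above, the probability that $v_n\in U(p')$ is $e(p')/d^n$. It does not depend on $v$.

For a disc, $f^n$ reads $(x,y)=(\xi^e,\eta)$ in suitable coordinates. The ideal of $\E$ is generated by $x^m$ at $p$ and by $\xi^{m'}$ at $p'$. So for every $w\in U(p')$,
\begin{equation}\label{ratio}
\frac{w(\E)}{(f^n_*w)(\E)}=r(p'):=\frac{m'}{m\,e}.
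\end{equation}
If $U(p')$ contains an integer-valued semivaluation $\beta$, then $m'\leq\beta(\E)$.

\begin{lemma}\label{disc}
Let $v$ be a leaf, not carried by a curve of $\F$, whose iterated preimages all have positive depth. Then one of the following holds.
\begin{enumerate}
\item[i)] For infinitely many $n$, at least $d^{n/2}$ backward orbits of length $n$ satisfy $v_n(\E)\leq m_0d^{-n/2}v(\E)$.
\item[ii)] For some disc $p$ of $v$, a random backward orbit starting in $U(p)$ runs forever through regular pull-backs of $p$ with probability at least $1/2$.
\end{enumerate}
\end{lemma}
\proof
Assume that i) fails. Take $j$ so large that no $n\geq j$ has the property in i) and that $\#\B\sum_{n\geq j}d^{-n/2}\leq 1/2$.

If a disc has an irregular pull-back of order $n$, it contains the image under $f^n$ of an element of $\B$. For $n<j$ these images are finite in number, and each is divisorial or carried by a curve of $\F$. So some disc $p$ of $v$ has no irregular pull-back of order $<j$. By Lemma \ref{pullback} and the positivity of the depths, every point over a regular pull-back of $p$ is again a pull-back.

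There are at most $\#\B$ irregular pull-backs of each order $n\geq j$. By (\ref{ratio}), each has $r\leq m_0/e$, hence $e<d^{n/2}$ by the choice of $j$. So the probability of ever meeting one is at most $1/2$.
\endproof

A pull-back $p'\in Y_n$ of $p$ is a {\it loop} if the birational map $\iota:Y_n\dashrightarrow Y$ is holomorphic at $p'$ and $\iota(p')=p$. Then $U(p')\subset U(p)$.

\begin{lemma}\label{nest}
Assume that $Y$ dominates $X$. Let $p'$ be a pull-back of $p\in Y$ such that $U(p')$ meets $U(p)$. Then either $p'$ is a loop, or $U(p')$ contains $\ord_E$ for a boundary curve $E$ of $p$.
\end{lemma}
\proof
The total transform of $p'$ under $\iota$ contains $p$, and it is connected by Zariski's main theorem. If it is a point, then $p'$ is a loop. Otherwise it is a curve through $p$ lying over a point of $\E$, so it contains a boundary curve.
\endproof

\section{Backward orbits and exceptional set}\label{exceptional}

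To each component $C_0$ of $Z$ we attach a {\it chain} of irreducible curves. We set $C_{j+1}:=f(C_j)$ as long as this is a curve not contained in $Z$. After adding to $Z$ the chains in which a curve is repeated, we can assume that the curves of each chain are distinct. A curve is {\it ordinary} if it belongs to no chain. Equivalently, the backward orbits of its generic point never meet $Z$.

Say that $f$ is {\it fibered} if some iterate $f^q$ satisfies $\pi\circ f^q=g\circ\pi$, where $\pi:X\dashrightarrow V$ is a fibration over a smooth curve and $g$ is an automorphism of infinite order.

\begin{proposition}\label{avoid}
Assume that $f$ is not fibered. For every large even integer $N$, there is a proper algebraic set $\E\supset Z$, containing no ordinary curve, such that every $x\notin\E$ has at least $d^N/4$ backward orbits of length $N$ which end outside $\E$.
\end{proposition}

For a chain $(C_j)$, let $\theta_jd^j$ be the degree of $f^j:C_0\to C_j$. The sequence $\theta_j$ is non-increasing, and (\ref{growth}) gives $\theta_j\deg C_j\leq c$ for some constant $c$. We first study its limit.

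\begin{lemma}\label{fibration}
If an infinite chain satisfies $\lim\theta_j>0$, then $f$ is fibered.
\end{lemma}
\proof
The $C_j$ have bounded degree, and $f:C_j\to C_{j+1}$ has degree $d$ for large $j$. The Zariski closure of $\{C_j\}_{j\geq j_0}$ in the Chow variety is independent of $j_0$ for $j_0$ large. Its components have positive dimension, and $C\mapsto f(C)$ is a dominant rational map on it.

Replace $f$ by an iterate which preserves a component $V$. For very general $C\in V$, the map $f^n:C\to f^n(C)$ has degree $d^n$ for every $n$. So if $C$ passes through a very general point $x$, it contains the $d^n$ points of $f^{-n}(f^n(x))$. By B\'ezout's theorem, two distinct such curves cannot pass through $x$.

Hence the incidence variety of $V$ is birational to $X$, and we obtain an invariant fibration over the curve $V$. The map has degree $d$ on the fibers, so it has degree $1$ on the base. It has infinite order there because the $C_j$ are distinct.
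\endproof

\noindent{\it Proof of Proposition \ref{avoid}.}
Write $N=2s$. We claim that the probability of meeting $Z$ for the first time at a time in $(N,2N]$ tends to $0$, uniformly in the starting point.

It is enough to consider orbits ending on one component $C_0$ with infinite chain. The orbits which have not met $Z$ by time $s$ arrive at distinct points $y$, at most $d^s$ in number, each with probability $d^{-s}$. Let $m_l(y)$ be the multiplicity of $C_l$ at $y$. At most $\theta_ld^lm_l(y)$ backward orbits of $y$ of length $l$ end on $C_0$. So the probability in question is at most
$$t:=d^{-s}\sum_yt_y,\qquad\text{where}\quad t_y:=\sum_{s<l\leq 3s}\theta_l\,m_l(y).$$
After a generic projection to $\P^2$, the genus formula and B\'ezout's theorem give
$$\sum_y m_l(m_l-1)\leq(\deg C_l)^2,\qquad \sum_ym_lm_{l'}\leq\deg C_l\,\deg C_{l'}\quad(l\neq l').$$
Therefore $\sum t_y^2\leq(2cs)^2+\theta_s\sum t_y$. The Cauchy--Schwarz inequality yields $t^2\leq(2cs)^2d^{-s}+\theta_st$, hence $t\leq\theta_s+2cs\,d^{-s/2}$. The claim follows from Lemma \ref{fibration}.

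Take $N$ so large that the probability in the claim is at most $1/8$. Let $\E$ be the set of points from which $Z$ is met by time $N$ with probability at least $1/2$. The orbits which avoid $Z$ form the fibers of an \'etale morphism, whose cardinality is lower semicontinuous in the Zariski topology. So $\E$ is algebraic. It lies in a finite union of curves of the chains.

Starting from $x\notin\E$, we avoid $Z$ up to time $N$ with probability more than $1/2$. We do so and end in $\E$ with probability at most $2\cdot\frac18$. The proposition follows.
\hfill$\square$

\section{Entropy}\label{entropy}

As in \cite{DS3}, the entropy on a smooth model $Y$ is computed with the orbits that avoid the indeterminacy set. Generic orbits suffice, and $h(f^n,Y)\leq nh(f,Y)$. The following notion separates the two parts of the proof.

\begin{definition}\rm
A proper algebraic set $\E$ is {\it neutral} if, for some quasi-monomial valuation, we have $\inf_nv_n(\E)>0$ with positive probability.
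\end{definition}

\begin{proposition}\label{neutralprop}
If $f$ has a neutral set, then $\hb(f)\geq\frac12\log d$.
\end{proposition}

This is proved in the next section. We use it now to deduce the lower bound in Theorem \ref{main}.

\medskip\noindent{\it Proof in the fibered case.}
We can replace $f$ by an iterate and assume $\pi\circ f=g\circ\pi$. The curve $V$ has genus $0$ or $1$.

In genus $0$, choose a coordinate $t$ on $V$ vanishing at a fixed point of $g$, and view it as a rational function on $X$. If $v$ is divisorial with $v(t)>0$, then all its iterated preimages satisfy $v_n(t)=v(t)$. So the zero set of $t$ is neutral, and Proposition \ref{neutralprop} applies.

In genus $1$, the map $g$ preserves the Haar measure $db$. We construct, on almost every fiber, a probability measure $\mu_b$ without atoms such that $f^*\mu_{g(b)}=d\,\mu_b$. The fibers have genus at most $1$ because $d\geq2$. If they are elliptic, we take their Haar measures.

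Otherwise we can assume $X=V\times\P^1$, and we use the fiberwise Green function, as in \cite{Jonsson}. Lift the map on the fiber over $b$ to a homogeneous map $R_b$ of $\C^2$ of norm $1$. On the unit sphere, $|\log\|R_b\||\leq\psi(b)$, where $\psi$ has logarithmic poles and so is integrable. Thus $\sum d^{-n}\psi(g^n(b))<\infty$ for almost every $b$. For these $b$, the functions $d^{-n}\log\|R_{g^{n-1}(b)}\circ\cdots\circ R_b\|$ converge uniformly, and the limit is a continuous potential of the required measure.

The measure $\int\mu_b\,db$ is invariant, has constant Jacobian $d$ and gives no mass to curves. Its entropy is at least $\log d$ by \cite{Parry}, and so is $h(f,X)$ by \cite{Guedj1}.
\hfill$\square$

\medskip
Assume now that $f$ is not fibered. Fix $1<\tau<d$. Choose $N$ and $\E$ as in Proposition \ref{avoid}, with $d^N/4>\tau^N$. Say that $v$, of positive finite depth, {\it escapes} if for every $A\geq1$ there are an integer $n\geq1$ and at least $A\tau^n$ backward orbits of length $n$ with $v_n(\E)\leq v(\E)/A$.

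\begin{proposition}\label{criterion}
If every semivaluation of depth $1$ escapes, then $h(f,X)\geq\log\tau$.
\end{proposition}
\proof
For an algebraic set $A$, choose forms $s_i$ of the same degree $\delta$ which generate its ideal sheaf. Put $g_A(x):=-\log\max_i|s_i(x)|/\|x\|^\delta$, normalized to be non-negative. We claim that there is an integer $M$ such that every $x$ with $M\leq g_\E(x)<\infty$ has, for some $1\leq n\leq M$, at least $\tau^n$ backward orbits satisfying
$$g_Z(x_j)\leq Mg_\E(x)\ \text{ for } j<n,\qquad g_\E(x_n)\leq g_\E(x).$$

Otherwise, choose a counterexample $x^M$ for each $M$, and put $\ell_M:=g_\E(x^M)\to\infty$. On an ultrapower of $\C$, consider the function $(a_M)\mapsto\lim-\ell_M^{-1}\log|a_M|$. The set where it is $>-\infty$ is a valuation ring with algebraically closed field of fractions. Its residue field $\Omega$ inherits a real valuation trivial on $\C$. The sequence $(x^M)$ reduces to a point of $X(\Omega)$, whose semivaluation satisfies $v(A)=\lim g_A(x^M)/\ell_M$. In particular, $v(\E)=1$.

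Since $f$ is finite and \'etale over $X\setminus Z$, distinct backward orbits of this point lift to distinct backward orbits of $x^M$, with $g_Z(x^M_j)=O(\ell_M)$ for $j<n$. As $v$ escapes, the choice $A=2$ contradicts the definition of $x^M$. The claim is proved.

On the compact set $\{g_\E\leq M\}$, Proposition \ref{avoid} provides at least $\tau^N$ backward orbits of length $N$ from each point, with uniform bounds on $g_Z(x_j)$ and $g_\E(x_N)$. So we get constants $L,L',n_1$ with the following property. Every point of $\{g_\E\leq L\}$ has, for some $1\leq n\leq n_1$, at least $\tau^n$ backward orbits of length $n$ which stay in $\{g_Z\leq L'\}$ and end in $\{g_\E\leq L\}$.

By concatenation, such a point has at least $\tau^{n-n_1}$ backward orbits of any length $n$ inside $\{g_Z\leq L'\}$. The preimages of a point of this compact subset of $X\setminus Z$ are uniformly separated. So these orbits are $\epsilon$-separated, for some $\epsilon$ independent of $n$.
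\endproof

\noindent{\it Proof in the non-fibered case.}
Take $\tau<\sqrt d$. By Propositions \ref{neutralprop} and \ref{criterion}, it suffices to show that $\E$ is neutral if some $v$ does not escape. The result then follows by letting $\tau$ tend to $\sqrt d$.

A semivaluation of depth $0$ is centered outside $\E$. By Proposition \ref{avoid}, it has at least $(d^N/4)^j$ backward orbits of length $Nj$ ending at depth $0$. Hence no iterated preimage of $v$ has depth $0$. Since $A$ is arbitrary in the definition, no iterated preimage of finite depth escapes either.

Suppose that $v$ is carried by a curve $C$. This curve is not in $\E$, so its generic point has arbitrarily long backward orbits avoiding $Z$. If such an orbit of length $n$ ends on the $j$-th curve of a chain, then $C$ is the $(j+n)$-th curve of that chain. This is impossible for large $n$. So, replacing $v$ by an iterated preimage, we can assume that $C$ is ordinary.

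An ordinary curve does not belong to $\F$. Indeed, all the divisorial valuations above it are ordinary curves of $X$. Such a curve is not exceptional, is not in $Z$, and is not the image of a divisor over $\E$. So it is not a component of $B$. In all cases, then, $v$ is not carried by a curve of $\F$.

As $v$ does not escape, there is $A$ such that $v_n(\E)\leq v(\E)/A$ has probability at most $A(\tau/d)^n$. By the Borel--Cantelli lemma, $\inf_nv_n(\E)>0$ almost surely. If $v$ is quasi-monomial, we are done.

If $v$ is a leaf, case i) of Lemma \ref{disc} would make it escape, because $\tau<\sqrt d$. So we have a disc $p$ as in case ii). Take a divisorial valuation in $U(p)$. Its random backward orbit follows regular pull-backs with the same probabilities as that of $v$, and with the same ratios of depths by (\ref{ratio}). Hence $\E$ is neutral.
\hfill$\square$

\section{Entropy near a neutral set}\label{neutral}

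We prove Proposition \ref{neutralprop}. There are two sources of entropy.

\begin{lemma}\label{sources}
We have $n\hb(f)\geq\log M$ in each of the following situations.
\begin{enumerate}
\item[i)] There are a point $p$ of a model $Y$ and distinct points $p_1,\ldots,p_M\in Y_n$ over $p$, at which $\iota:Y_n\dashrightarrow Y$ is holomorphic with value $p$.
\item[ii)] The map $f^n$ sends an irreducible curve of some model onto itself with degree at least $M$.
\end{enumerate}
\end{lemma}
\proof
i) A valuation centered at $p$ has a preimage under $f^n$ centered at any given $p_i$, and this preimage is centered at $p$ on $Y$. So every word $(p_{i_1},\ldots,p_{i_k})$ is the sequence of centers of an $f^n$-orbit of valuations. It therefore belongs to the Zariski closure, hence to the usual closure, of the set of generic orbits of $f^n$ in $Y_n^k$. On a resolution of $Y_n$, this gives $M^k$ uniformly separated orbits.

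ii) Make the model and the curve smooth. The induced map of the curve has entropy at least $\log M$ by \cite{MP}. Its generic orbits avoid the indeterminacy set of $f^n$.
\endproof

\noindent{\it Proof of Proposition \ref{neutralprop}.}
Choose a quasi-monomial valuation and $a>0$ such that the event $S:=\{v_n(\E)\geq a\text{ for all }n\}$ has positive probability. Let $\nu_n$ be the law of $v_n$ conditioned on $S$. Let $\nu$ be a cluster value of the Ces\`aro means of the $\nu_n$, among Radon measures on $X^\an$.

By Lemma \ref{moment}, $v(C)$ is $\nu$-integrable for every curve $C$. So $\nu$-almost every $v$ satisfies $a\leq v(\E)<\infty$ and is not carried by a curve of $\F$.

The event $S$ is the decreasing limit of the events $\{v_j(\E)\geq a\text{ for }j\leq n\}$, which depend only on $v_0,\ldots,v_n$. Hence $\int\varphi\,d\nu_{n+1}-\int P\varphi\,d\nu_n\to0$ for continuous $\varphi$. Since $P\varphi$ is continuous outside a closed $\nu$-null set, we get $\int P\varphi\,d\nu=\int\varphi\,d\nu$.

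From now on, $(v_n)$ is the stationary chain with initial law $\nu$. We will use three facts.
\begin{enumerate}
\item[(a)] For almost every $v$, all the iterated preimages have depth at least $a$.
\item[(b)] Almost surely, $\liminf v_n(\E)\leq v_0(\E)$.
\item[(c)] If an event $G\subset\{v_0\in V\}$ has positive probability, then the probability of $G\cap\{v_n\in V\}$ does not tend to $0$.
\end{enumerate}
The first follows from stationarity. The others are the recurrence theorems of Poincar\'e and Khintchine.

Start from a log resolution of $\E$, blow up a cell of positive mass, and repeat. This produces countably many cells. On each model, the union of the open sets $U(p)$ of mass $0$ has mass $0$, as $\nu$ is a Radon measure. So one of the following three cases occurs.

\medskip\noindent{\it Case 1: a ray $\R_{>0}v$ has positive mass.}
The mass of a ray is that of its image multiplied by $k/d$, where $k$ is its multiplicity as a preimage. So the finitely many rays of maximal mass are sent to one another, with $k=d$. We find $v$, $q\geq1$ and $c>0$ such that $cv$ is the only preimage of $v$ under $f^q$.

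By (a) and (b), $c=1$. The ramification index is then $1$, so the residual degree is $d^q>1$. Thus $v$ is divisorial, and $f^q$ has degree $d^q$ on the corresponding curve. Lemma \ref{sources} gives $\hb(f)\geq\log d$.

\medskip
In the other two cases no ray has positive mass. We will find a cell $p$ and $c>0$ with the following properties:
\begin{enumerate}
\item[(A)] for infinitely many $n$, the degrees of the loops of order $n$ add up to at least $cd^n$;
\item[(B)] if there is a loop of order $n$ and degree $e$, then $n\hb(f)\geq\log e$.
\end{enumerate}
This is enough. For $n$ as in (A), either there are at least $(cd^n)^{1/2}$ loops, or one of them has degree at least $(cd^n)^{1/2}$. By Lemma \ref{sources} i) or by (B), we get $n\hb(f)\geq\frac12\log(cd^n)$.

\medskip\noindent{\it Case 2: almost every $v$ is a leaf whose discs all have positive mass.}
Take such a leaf satisfying (a), and put $\kappa:=a/v(\E)$. Case i) of Lemma \ref{disc} is excluded, so we get a disc $p$ as in case ii). Every pull-back of $p$ contains an iterated preimage of $v$, so it has $r\geq\kappa$.

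Apply (c) to $V=U(p)$ and to the event that the orbit starts in $V$ and runs forever through regular pull-backs. For infinitely many $n$, the pull-backs of order $n$ which meet $U(p)$ have total degree at least $2cd^n$, for some $c>0$. At most one of them contains the valuation of the boundary curve of $p$. For that one, $m'\leq m$ in (\ref{ratio}), so $e\leq1/\kappa$. The others are loops by Lemma \ref{nest}. This proves (A).

Consider a loop $p'$ of order $n$, with degree $e$ and ratio $r$. For every $k$, the orbit follows this loop $k$ times in a row with positive probability, and its depth is then multiplied by $r^k$. So $r\geq1$ by (a). After that, it follows regular pull-backs forever with probability at least $1/2$, and its depth stays above $\kappa r^kv_0(\E)$. So $r\leq1$ by (b). Hence $r=1$, that is, $m'=me$.

In the coordinates of (\ref{ratio}), we thus have $x\circ\iota=\xi^eu$ with $u$ a unit. Over a neighbourhood of $p'$, the surface $Y_{2n}$ is the normalization of the fiber product of the two maps $f^n$ and $\iota$ to $Y$. At $(p',p')$, this fiber product is given by
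$$\xi_1^e=\xi_2^e\,u(\xi_2,\eta_2),\qquad \eta_1=(y\circ\iota)(\xi_2,\eta_2).$$
It has $e$ smooth branches. They give $e$ distinct points of $Y_{2n}$ over $p'$, at which $Y_{2n}\dashrightarrow Y_n$ is holomorphic with value $p'$. Lemma \ref{sources} i), applied to $(Y_n,p')$, proves (B).

\medskip\noindent{\it Case 3: the irrational valuations which are monomial at some node have positive mass.}
For a semivaluation $w$ of finite depth centered at this node, let $\ret(w)\in\R_{>0}^2$ be the pair of its values on the two boundary curves. We identify monomial valuations with their weights. Recall that $w$ is monomial whenever $\ret(w)$ has irrational slope.

Each rational subcone $\sigma$ defines an annulus $p_\sigma$ on a toric modification, and $U(p_\sigma)=\{\ret\in{\rm int}\,\sigma\}$. For each pull-back $p'$ of order $n$ there is a linear form $\lambda_{p'}$ such that
$$w(\E)=\lambda_{p'}\big(\ret(f^n_*w)\big)\quad\text{on }U(p').$$
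Let $\lambda$ be the form obtained for $n=0$.

We first find an annulus whose pull-backs are all regular. Choose $\kappa>0$ such that the irrational monomial valuations satisfying (a) and $\kappa\lambda\leq a$ have positive mass. Only finitely many lattice points of the quadrant satisfy $\kappa\lambda\leq m_0$, and rays have no mass. So two of these valuations span a closed cone $\sigma^*$ which contains none of these lattice points except $0$, and in whose interior the irrational valuations have positive mass.

We claim that for every $n$ there is a rational cone $\sigma_n$, containing $\sigma^*\setminus\{0\}$ in its interior, such that all the points of order at most $n$ over $p_{\sigma_n}$ are pull-backs. Assume this for $n$, and let $p'$ be of order $n$. By (a), the inequality
\begin{equation}\label{lower}
\lambda_{p'}\geq\kappa\lambda
\end{equation}
holds at the two generators of $\sigma^*$, hence on all of $\sigma^*$. If $\beta\in\B\cap U(p')$, then $\ret(f^n_*\beta)$ is a lattice point at which $\lambda_{p'}\leq m_0$. So it lies outside $\sigma^*$. After shrinking $\sigma_n$, all the pull-backs of order $n$ are regular. By Lemma \ref{pullback}, the depth at each point of order $n+1$ is given by a linear form, which is positive on $\sigma^*\setminus\{0\}$ by (a). After shrinking again, these points are cells. The claim follows.

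Let $\ell(v)$ be the infimum of the depths of $v$ and of its iterated preimages. When $\ret(v)$ is interior to $\sigma^*$, we have $\ell(v)=\inf\lambda_{p'}(\ret(v))$. So there $\ell$ is a concave homogeneous function of $\ret(v)$, and $\kappa\lambda\leq\ell\leq\lambda$ by (\ref{lower}). The sequence $\ell(v_n)$ is non-decreasing and stationary, hence almost surely constant.

Choose a cone $\sigma$, spanned by a basis $u_1,u_2$ of $\Z^2$ interior to $\sigma^*$, whose set $\Sigma$ of irrational valuations has positive mass. Put $p:=p_\sigma$. No pull-back of $p$ contains $u_1$ or $u_2$. Indeed, $\ret(f^n_*u_i)$ would be a lattice point interior to $\sigma$, and concavity would give
$$\ell(u_i)\geq\ell(f^n_*u_i)\geq\ell(u_1)+\ell(u_2),$$
which is absurd. Now (c), applied to $V=\Sigma$, and Lemma \ref{nest} give (A).

Let $p'$ be a loop of order $n$ and degree $e$. The map $\iota$ pulls back the boundary curves of $p$ to divisors supported on the boundary of $p'$. So there is a rational matrix $\Lambda$ with $\Lambda\sigma\subset\sigma$ and $\ret(w)=\Lambda\,\ret(f^n_*w)$ on $U(p')$. An element $v\in\Sigma$ has exactly one preimage $w\in U(p')$, with ramification index $e$.

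The loops obtained in (A) contain a point of $\Sigma$, and it is enough to prove (B) for them. For these loops $\Lambda$ is invertible, so $w$ is the monomial valuation $\Lambda v$. Comparing the value groups shows that $\Lambda^{-1}$ is an integer matrix of determinant $\pm e$.

For almost every $v\in\Sigma$, we have $\ell(\Lambda^jv)=\ell(v)$ for all $j$. So $\Lambda^jv$ stays away from $0$ and $\infty$, and $\Lambda$ has spectral radius $1$. By the Perron--Frobenius theorem it fixes a vector of $\sigma$. Since $\Lambda$ is rational, we can take this vector $u$ to be primitive in $\Z^2$. Write $u=\ord_F$. By continuity, $f^n_*\ord_F=\ord_F$.

Finally, consider the monomial valuation of rank two infinitely near $u$ inside $\Lambda\sigma$. It is composed of $\ord_F$ and a point of $F$. Its ramification index under $f^n$ is $|\det\Lambda^{-1}|=e$, whereas that of $\ord_F$ is $1$. So $f^n:F\to F$ has a point of multiplicity $e$. Lemma \ref{sources} ii) proves (B).
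\hfill$\square$

\section{An extremal example}

We check that the constant in Theorem \ref{main} cannot be improved.

\begin{example}\rm
Let $f(z,w)=(z+1,\,zw^2/(1+w^4))$. Then $d_1=d_2=4$ by \cite{DN}, and so $\hb(f)\geq\log2$. We show that $h(f,Y)\leq\log 2$ for every smooth model $Y$.

Let $\phi_1,\ldots,\phi_k$ be the ratios of the homogeneous coordinates on $Y$. The entropy is at most that of the shift on the closure of the set of generic sequences $(z+j,\phi_1\circ f^j,\ldots,\phi_k\circ f^j)_{j\geq0}$. The non-wandering set of this shift lies over $z=\infty$.

Let $G_n\subset\P^1\times(\P^1)^{kn}$ be the surface parametrized by $z$ and the functions $\phi_i\circ f^j$, $j<n$. Let $G_n^\infty$ be its {\it reduced} fiber over $z=\infty$. By Lelong's inequality, used as in \cite{Gromov,DS3}, the entropy is at most the growth rate of the area of $G_n^\infty$.

This area is the sum, over $i$ and $j$, of the number of points of $G_n^\infty$ at which $\phi_i\circ f^j$ takes a generic value $c$. Each such point is the limit of a branch at $z=\infty$ of the curve $\{\phi_i\circ f^j=c\}$. So it is enough to show that there are $O((j+1)2^j)$ branches.

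The branches are given by the Puiseux series $w(z)$ which $f^j$ sends to a root of $\phi_i=c$. The number of these roots and their leading exponents $s_0$ do not depend on $j$. Fix one root, with $s_0\in q^{-1}\Z$. If $\alpha$ has leading exponent $s$, the Newton polygon of $\alpha w^4-zw^2+\alpha$ shows that the solutions $w$ have leading exponents
$$\pm\tfrac12\max(1-s,0),$$
with two solutions for each sign. So the $4^j$ series fall into $2^j$ groups of $2^j$, indexed by words of signs. Each word gives exponents $s_0,s_1,\ldots,s_j$, with $s_j\in(q2^j)^{-1}\Z$ and $|s_j|\leq K:=\max(1,|s_0|)$.

At most two words give the same $s_j$. Indeed, $s_{l-1}=1-2|s_l|$ unless $s_l=0$. If $s_l=0$, then $s_{l-1}\geq1$ and all the earlier exponents are at most $-1$, so only the $l$-th sign is undetermined.

A series whose leading exponent has denominator $b$ has at least $b$ conjugates, which all define the same branch. So the number of branches is at most
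$$2^{j+1}\sum_{b\,\mid\, q2^j}\frac{2Kb+1}{b}=O\big((j+1)2^j\big).$$
This completes the proof of Theorem \ref{main}.
\end{example}

\begin{remark}\rm
We do not know whether $\hb(f)\geq\frac12h_a(f)$ holds in higher dimension. Our construction of loops uses the fact that the quasi-monomial valuations of a surface, up to scaling, form a one-dimensional space.
\end{remark}

\end{document}
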